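\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\strictAut}{strictAut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CE}{CE}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\title[A short proof of Salch's height four theorem.]{A short proof of Salch's theorem on height four formal groups with quadratic complex multiplication.}
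\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For primes $p>5$, Salch computed the mod $p$ cohomology of the strict automorphism group of a height four formal group with complex multiplication by $\Z_p[\sqrt{p}]$. We give a short, self-contained proof of his theorem. After the center is split off, the computation needs one spectral sequence, which collapses for degree reasons, and the differentials of fifteen monomials in an exterior algebra. We also show that there are no exotic multiplicative extensions. We then recover the $V(3)$-homotopy groups of the associated homotopy fixed-point spectrum.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Ravenel~\cite[chapter~6]{ravenel} showed how to compute the cohomology of Morava stabilizer groups with two spectral sequences due to May~\cite{may}. Salch~\cite{salch} extended this method to formal modules, and applied it to the formal $\Z_p[\sqrt{p}]$-module $\G$ of height two, whose underlying formal group has height four. His main theorem states that, for $p>5$, the cohomology $H^*(\strictAut(\G);\F_p)$ is that of an explicit differential graded algebra $\cK(2,4)$, with Poincar\'e series
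\[ (1+T)^2(1+2T+4T^2+6T^3+4T^4+2T^5+T^6), \]
and that the two products agree up to jumps in the Ravenel filtration. We reprove this as Theorem~\ref{main}, in the stronger form of an isomorphism of rings. Salch's topological application follows as Theorem~\ref{topological}.

Here is the idea. The group of strict automorphisms is the product of a central $\Z_p^2$ and the subgroup $P$ of elements of reduced norm one. The associated graded ring of $\F_p[P]$ is the enveloping algebra of a six-dimensional graded Lie algebra, whose cohomology lies in the following weights:
\begin{equation}\label{weights}
\begin{array}{l|ccccccc}
\mbox{cohomological degree} & 0&1&2&3&4&5&6\\ \hline
\mbox{weights} & 0&1&4,5&6,8&9,10&13&14.
\end{array}
\end{equation}
The weights increase with the cohomological degree. A May differential raises the degree and lowers the weight, so it must vanish.

The proof in~\cite{salch} determines an associated graded Hopf algebra and its restricted Lie algebra, splits a Lie--May spectral sequence, and runs three Cartan--Eilenberg spectral sequences. It then excludes May differentials class by class, using explicit cobar cocycles, degree arguments, and duality. Here a dimension count in finite group rings (Proposition~\ref{lazard}) replaces the restricted Lie algebra and the Lie--May spectral sequence. Duality and the Euler characteristic reduce the Lie algebra computation to degrees one and two (Proposition~\ref{lie}), and table~\eqref{weights} replaces the whole analysis of May differentials. No result of~\cite{salch} is used.

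The ingredients have the following sources. Proposition~\ref{lazard} is a special case of a theorem of Lazard~\cite{lazard}; we prove it directly, by a count in the manner of Jennings~\cite{jennings} and Quillen~\cite{quillen}. The resulting multiplicative spectral sequence was constructed for general $p$-valued groups by Sorensen~\cite{sorensen}, who also used the standard splitting by the reduced norm to treat the quaternion algebra over $\Q_p$. Kongsgaard~\cite{kongsgaard} showed that it collapses for degree reasons for the pro-$p$ Iwahori subgroups of $SL_2(\Q_p)$ and $SL_3(\Q_p)$, and reports there that his dissertation also studies $SL_2$ over quadratic extensions, the split analogue of our case. Our strategy is that of Sorensen and Kongsgaard, and the cocycles in Proposition~\ref{lie} are Salch's. What we add is a proof along these lines for Salch's group, short enough to give in full, and the solution of the extension problem.

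There are also general collapse results: Salch~\cite{collapse} treats Morava stabilizer groups at sufficiently large primes, and Dotto and Le~Hung~\cite{dlh} treat the torus-invariant part over unramified fields. The latter paper also reports a degeneration theorem of Ardakov for saturated groups. We need none of these.

\begin{conventions}\leavevmode
\begin{itemize}
\item Throughout, $p>5$, $\pi=\sqrt{p}$, $A=\Z_p[\pi]$, and $k=\F_{p^2}$. Tensor products are over $\F_p$.
\item We write $\sigma$, or a bar, for the Frobenius of $k$ and of its Witt ring $W(k)$. Elements of $k$ are identified with their Teichm\"uller lifts.
\item For a profinite group $Q$, we write $C^*(Q)$ for the differential graded algebra (DGA) of continuous inhomogeneous $\F_p$-valued cochains, and $H^*(Q)$ for its cohomology.
\item For a Lie algebra $\fq$ over $\F_p$, with enveloping algebra $U\fq$, the ring $H^*(\fq)=\Ext^*_{U\fq}(\F_p,\F_p)$ is naturally the cohomology of the Chevalley--Eilenberg DGA $\CE(\fq)=\Lambda(\fq^*)$; see~\cite[chapter~XIII]{ce}. Our sign is $d\xi(X,Y)=\xi([X,Y])$. The other sign gives an isomorphic DGA.
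\item Comments on the details of~\cite{salch} refer to its July 2016 version.
\end{itemize}
\end{conventions}

\section{Review of the automorphism group.}

\begin{definition}
Let $\G$ be the $A$-typical formal $A$-module over $\F_p$ on which the Hazewinkel generator $v_2^A$ is $1$ and the others are $0$. Equivalently, $\G$ is the reduction of the formal $A$-module with logarithm $\sum_{i\geq0}\pi^{-i}X^{p^{2i}}$. (It is written ${}_1\G^A_{1/2}$ in~\cite{salch}.) Let $\Sigma$ be the Hopf algebra of functions on its strict automorphism group scheme $\strictAut(\G)$. Then $H^*(\strictAut(\G);\F_p)$ is the cohomology of the cobar complex of $\Sigma$.
\end{definition}

We use the classical description of the endomorphisms of $\G$; see~\cite[section~13]{gh}. We have $[\pi](X)=X^{p^2}$, and over any field containing $k$ the endomorphism ring of $\G$ is
\[ \cO=W(k)\langle S\rangle/(S^4=p,\ S\omega=\overline{\omega}S \mbox{ for }\omega\in W(k)), \]
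the maximal order in the quaternion division algebra over $\Q_p(\pi)$. Here $S$ is the series $X^p$, so $S^2=\pi$, and $\lambda\in k$ is the series $\lambda X$. The strict automorphisms form the pro-$p$ group
\[ G=1+S\cO. \]
Each $g\in G$ is uniquely $1+\sum_{i\geq1}t_i(g)S^i$ with $t_i(g)\in k$.

The group $\Gamma=k^\times\rtimes\langle\sigma\rangle$, of order prime to $p$, acts on $\cO$ and on $G$: the subgroup $k^\times$ acts by conjugation, and $\sigma$ acts on $W(k)$ and fixes $S$. For an $\F_p[\Gamma]$-module $M$, put $M^\natural=(M\otimes k)^\sigma$, with $\sigma$ acting on both factors. By Galois descent $M^\natural\otimes k=M\otimes k$, so this functor is exact and preserves dimensions and tensor products.

\begin{lemma}\label{descent}
The cobar complex of $\Sigma$ is $C^*(G)^\natural$. Hence there is an isomorphism of rings $H^*(\strictAut(\G);\F_p)\cong H^*(G)^\natural$.
\end{lemma}
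\begin{proof}
The universal strict automorphism commutes with $X^{p^2}$, so its coefficients, which generate $\Sigma$, equal their own $p^2$th powers. Thus $\Sigma\otimes k$ is a directed union of finite products of copies of $k$, and so is the ring of continuous $k$-valued functions on its set $G$ of $k$-points. Now take tensor powers and Galois invariants.
\end{proof}

The usual extra structure on the cobar complex is recorded by $\Gamma$. The {\em internal degree}, for which $t_i$ has degree $2(p^i-1)$ modulo $2(p^2-1)$, is $2m$ on the part where each $\lambda\in k^\times$ acts by $\lambda^m$; indeed $t_i(\lambda^{-1}g\lambda)=\lambda^{p^i-1}t_i(g)$. The $C_2$-action $t_i\mapsto t_i^p$ is $1\otimes\sigma$. So it will suffice to compute $H^*(G)$ equivariantly.

Let $*$ be quaternion conjugation, the anti-automorphism of $\cO$ with $\omega^*=\overline{\omega}$ and $S^*=-S$. Let $Z$ be the central subgroup $1+\pi A$, and let $P$ be the kernel of the reduced norm $N\colon G\to Z$, $N(g)=gg^*$. The group $\Gamma$ preserves $P$ and fixes $Z$ pointwise. From now on $Q$ denotes any of $G,P,Z$, and
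\[ Q_i=Q\cap(1+S^i\cO),\qquad \gr Q=\bigoplus_{i\geq1}Q_i/Q_{i+1}. \]
We call $i$ the {\em weight}. The map $g\mapsto g-1$ identifies $\gr G$ with $\bigoplus_{i\geq1}kS^i$, and takes group commutators to commutators in the twisted polynomial ring $k\langle S\rangle$. Thus each $\gr Q$ is a graded Lie algebra over $\F_p$.

\begin{lemma}\label{splitting}
\leavevmode
\begin{enumerate}
\item $G_i=P_i\times Z_i$ for every $i\geq 1$.
\item $\gr Z$ is the $\F_p$-span of the even powers of $S$, and $\gr P$ consists of the sums $\sum\alpha_iS^i$ with $\alpha_i+\overline{\alpha}_i=0$ for all even $i$.
\item The $p$th power map induces a bijection $Q_i/Q_{i+1}\to Q_{i+4}/Q_{i+5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The norm maps $G_i$ to $Z_i$. On the abelian pro-$p$ group $Z_i$ it is the squaring map, which is bijective. This proves (1), and shows that $\gr P$ is the kernel of $\gr N$. Now $\gr N$ sends $\alpha S^i$ to $\alpha S^i+(\alpha S^i)^*$, which is $0$ for odd $i$ and $(\alpha+\overline{\alpha})S^i$ for even $i$. This gives (2). Since $p>5$ we have $pi\geq i+5$, so the binomial theorem gives
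\[ (1+\alpha S^i)^p\equiv 1+\alpha S^{i+4}\pmod{S^{i+5}}\qquad(\alpha\in\cO). \]
With (2), this proves (3).
\end{proof}

Let $\fq$ (that is, $\fg$, $\fp$ or $\fz$) be the quotient of $\gr Q$ by the ideal of weights at least $5$. Then $\fg=\fp\times\fz$, with $\dim\fp=6$ and $\dim\fz=2$.

\section{The May spectral sequence of the group ring.}

Let $J^n\subseteq\F_p[Q]$ be spanned by the products
\begin{equation}\label{products}
(g_1-1)\cdots(g_m-1),\qquad g_j\in Q_{i_j},\quad i_1+\dots+i_m\geq n,
\end{equation}
with the empty product allowed when $n=0$. This is a decreasing multiplicative filtration of $J^0=\F_p[Q]$ by ideals.

\begin{prop}\label{lazard}
The map $g\mapsto g-1$ induces a $\Gamma$-equivariant isomorphism of graded algebras $U\fq\cong\gr\F_p[Q]$.
\end{prop}
\begin{proof}
The identities
\begin{align*}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
(ghg^{-1}h^{-1}-1)hg&=(g-1)(h-1)-(h-1)(g-1)
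\end{align*}
show that we get a homomorphism of Lie algebras $\gr Q\to\gr\F_p[Q]$. By the definition of $J^n$, its image generates the target as an algebra. For $g\in Q_i$ we have $g^p-1=(g-1)^p\in J^{pi}\subseteq J^{i+5}$, so by Lemma~\ref{splitting}(3) the homomorphism vanishes in weights at least $5$. Hence we have a surjection $U\fq\to\gr\F_p[Q]$.

For injectivity, choose a homogeneous basis $X_1,\dots,X_D$ of $\fq$ and an integer $r\geq1$. By Lemma~\ref{splitting}(3), the group $Q'=Q/Q_{4r+1}$ has order $p^{rD}$ and exponent dividing $p^r$. Filter $\F_p[Q']$ by the images of the $J^n$. These vanish for large $n$: a product~\eqref{products} with nonzero image has at least $n/(4r)$ factors, and the augmentation ideal of a finite $p$-group is nilpotent. So $\gr\F_p[Q']$ has dimension $p^{rD}$. It is a quotient of $U\fq$ in which $X_j^{p^r}=0$, since $(g-1)^{p^r}=0$ for $g\in Q'$. It is therefore spanned by the $p^{rD}$ monomials $X_1^{m_1}\cdots X_D^{m_D}$ with all $m_j<p^r$. These must then be linearly independent there, and hence in $\gr\F_p[Q]$. As $r$ is arbitrary and the ordered monomials span $U\fq$, the surjection is injective.
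\end{proof}

Regard a function on $Q^s$ as a linear form on $\F_p[Q]^{\otimes s}$. Let $F_nC^s(Q)$ consist of the forms which vanish on stage $n+1$ of the tensor product filtration. These are continuous, since $J^{n+1}$ contains the kernel of $\F_p[Q]\to\F_p[Q/Q_{n+1}]$.

\begin{corollary}\label{may ss}
The filtration $F$ gives a convergent, multiplicative, $\Gamma$-equivariant spectral sequence
\[ E_1^{s,n}=H^{s,n}(\fq)\Rightarrow H^s(Q),\qquad d_r\colon E_r^{s,n}\to E_r^{s+1,n-r}, \]
where $H^{s,n}(\fq)$ is the part of $H^s(\fq)$ of weight $n$.
\end{corollary}
\begin{proof}
The differential of $C^*(Q)$ is built from the product and augmentation of $\F_p[Q]$, and the cup product is the tensor product of linear forms. So $F$ is an increasing filtration of DGAs. By Proposition~\ref{lazard}, its associated graded DGA is the graded dual of the bar complex of $U\fq$, whose cohomology is $H^*(\fq)$. The filtration is exhaustive, because we saw that $J^n$ maps to zero in each $\F_p[Q/Q_{4r+1}]$ for large $n$. Since also $F_{-1}=0$, the spectral sequence converges.
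\end{proof}

The next lemma is not needed for the computation. It only identifies $F$ with the filtration named in Salch's theorem. Ravenel~\cite[Theorem~6.3.1]{ravenel} shows that giving $t_i^{p^j}$ degree $d_{4,i}$ defines an increasing Hopf algebra filtration of the height four Morava stabilizer algebra. For $p>5$ these numbers are $d_{4,i}=i$ for $1\leq i\leq4$ and $d_{4,i+4}=p\,d_{4,i}$. The {\em Ravenel filtration} $R_n$ of $\Sigma$ is the image of that filtration under restriction of functions.

\begin{lemma}\label{ravenel filtration}
$R_n=(F_nC^1(G))^\natural$. Hence $F$ induces the Ravenel filtration on the cobar complex of $\Sigma$.
\end{lemma}
\begin{proof}
An element of $R_{i-1}$ is a polynomial in $t_1,\dots,t_{i-1}$, so it kills $g-1$ for $g\in G_i$. Since the coproduct respects the filtration, $R_n$ kills $J^{n+1}$. This is one inclusion. The monomials $\prod_i t_i^{m_i+pm_i'}$ with $0\leq m_i,m_i'<p$ are linearly independent functions on $G$. Counted by their degrees $\sum_i(m_i+m_i')d_{4,i}$, they have generating function
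\[ \prod_{i\geq1}\left(\frac{1-T^{pd_{4,i}}}{1-T^{d_{4,i}}}\right)^2=\prod_{i=1}^4(1-T^i)^{-2}, \]
which is the Poincar\'e series of $U\fg$. So $\dim R_n\geq\dim F_nC^1(G)$.
\end{proof}

\section{Cohomology computations.}

\subsection{The cohomology of $\cK(2,4)$.}

\begin{definition}
Let $\cK(2,4)$ be the exterior $\F_p$-algebra on generators $h_{i,j}$, for $1\leq i\leq4$ and $j\in\Z/2\Z$, with differential
\[ dh_{i,j}=\sum_{m=1}^{i-1}h_{m,j}h_{i-m,j+m}. \]
The generator $h_{i,j}$ has cohomological degree $1$, weight $i$, and internal degree $2p^j(p^i-1)$. The group $C_2$ acts by $h_{i,j}\mapsto h_{i,j+1}$. For $i=2,4$, put $\zeta_i=h_{i,0}+h_{i,1}$ and $\eta_i=h_{i,0}-h_{i,1}$.
\end{definition}

Regard $h_{i,j}$ as the map $\fg\to k$ sending $\sum\alpha_mS^m$ to $\alpha_i^{p^j}$. These maps are a basis of $(\fg^*)^\natural$, and the rule $\alpha S^m\cdot\beta S^{i-m}=\alpha\beta^{p^m}S^i$ shows that
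\[ \CE(\fg)^\natural=\cK(2,4), \]
compatibly with the gradings and the $C_2$-action. The forms $\zeta_2,\zeta_4$ are cocycles vanishing on $\fp$, while
\[ a=h_{1,0},\quad b=h_{1,1},\quad c=\tfrac12\eta_2,\quad x=-\tfrac12h_{3,0},\quad y=\tfrac12h_{3,1},\quad z=\tfrac14\eta_4 \]
vanish on $\fz$. So $\cK(2,4)=\cB\otimes\Lambda(\zeta_2,\zeta_4)$, where $\cB=\CE(\fp)^\natural$ is the exterior algebra on $a,b,c,x,y,z$, of weights $1,1,2,3,3,4$, with
\[ da=db=0,\qquad dc=ab,\qquad dx=ac,\qquad dy=bc,\qquad dz=ay+bx. \]
Write $e=ay+bx$. The differential also preserves the integer grading $w$ which is $1$ on $a,x$, is $-1$ on $b,y$, and is $0$ on $c,z$. The internal degree is $2(p-1)w$.

\begin{prop}\label{lie}
The ring $\cA_{2,4}=H^*(\cB)$ has the following basis.
\begin{equation}\label{basis}
\begin{array}{cc|ccccc}
\mbox{\rm Degree}&\mbox{\rm Weight}&w=2&w=1&w=0&w=-1&w=-2\\ \hline
0&0 & & &1& & \\
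1&1 & &a& &b& \\
2&4 &ax& & & &by\\
2&5 & &az+cx& &bz-cy& \\
3&6 &acx& &ce& &bcy\\
3&8 &axz& &ze-2cxy& &byz\\
4&9 & &acxy& &bcxy& \\
4&10&acxz& & & &bcyz\\
5&13& &acxyz& &bcxyz& \\
6&14& & &abcxyz& &
\end{array}
\end{equation}
Two entries of complementary degrees have nonzero product if and only if a half-turn of the table exchanges them. In particular, the weights of $H^*(\fp)$ are those in~\eqref{weights}.
\end{prop}
\begin{proof}
The elements $dc,dx,dy,dz$ are linearly independent, so $\dim H^1=2$. In degree two, $d$ kills $ab,ac,bc,ax,by$, and on the other ten monomials it is
\begin{gather*}
d(bx)=-d(ay)=abc,\qquad d(cx)=-d(az)=abx,\qquad d(cy)=d(bz)=aby,\\
d(cz)=abz+acy+bcx,\qquad d(xy)=acy-bcx,\\
d(xz)=acz+axy,\qquad d(yz)=bcz-bxy.
\end{gather*}
These seven values are linearly independent, so $\dim H^2=15-7-4=4$.

The differential $\cB^5\to\cB^6$ is zero, since $\cB^5$ has nothing in weight $14$. By the Leibniz rule, $d$ is therefore self-adjoint up to sign for the perfect pairings $\cB^s\otimes\cB^{6-s}\to\cB^6$, and so $\dim H^s=\dim H^{6-s}$. The Euler characteristic of $\cB$ is zero, so $\dim H^3=2(1-2+4)=6$. The total dimension is thus $20$.

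The twenty entries of~\eqref{basis} are cocycles. In degrees at most $2$ and at least $5$ we have just seen this. The monomial entries in degrees $3$ and $4$ are multiples of $ax$ or $by$, and these two cocycles annihilate the differential of every generator. Finally $d(ce)=abe=0$ and $d(ze)=e^2=2abxy=2d(cxy)$.

The product of two entries of complementary degrees vanishes unless their weights add to $14$ and their values of $w$ add to $0$, that is, unless a half-turn exchanges them. In that case the product is $\pm abcxyz$, except that $ce\cdot(ze-2cxy)=cze^2=\pm2abcxyz$. So the entries are linearly independent in cohomology.
\end{proof}

\begin{remark}
Up to nonzero scalars, \eqref{basis} is the basis of $\cA_{2,4}$ in~\cite[section~4]{salch}, if the element $e_{40}$ there is normalized to be $d\eta_4$. The tables there assign $h_{3,j}$ and $h_{4,j}$ the Ravenel degrees $p$ and $2p$, which are Ravenel's numbers for height two. We use the filtration induced from height four, as defined in~\cite[section~3]{salch}, for which the degrees are $3$ and $4$.
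\end{remark}

\subsection{The cohomology of the automorphism group scheme.}

\begin{theorem}\label{main}
Suppose $p>5$. There are isomorphisms of graded $\F_p$-algebras
\[ H^*(\strictAut(\G);\F_p)\cong H^*(\cK(2,4))\cong\cA_{2,4}\otimes\Lambda(\zeta_2,\zeta_4) \]
which preserve the internal degree and the $C_2$-action, and which identify the Ravenel filtration with the increasing filtration by weight. In particular, the cohomological dimension is $8$, the total rank is $80$, and the Poincar\'e series is
\[ (1+T)^2(1+2T+4T^2+6T^3+4T^4+2T^5+T^6). \]
\end{theorem}
\begin{proof}
{\em Collapse.} By~\eqref{weights}, every weight of $H^{s+1}(\fp)$ exceeds every weight of $H^s(\fp)$. The same holds for the abelian Lie algebra $\fz$, whose cohomology is exterior on classes of weights $2$ and $4$. The differentials of Corollary~\ref{may ss} lower the weight, so they vanish for $P$ and for $Z$. Hence
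\[ \gr H^*(P)\cong H^*(\fp),\qquad \gr H^*(Z)\cong H^*(\fz) \]
as rings with $\Gamma$-action. By Lemma~\ref{splitting}(1), the cross product $C^*(P)\otimes C^*(Z)\to C^*(G)$ preserves filtrations. On $E_1$-terms it is the isomorphism $H^*(\fp)\otimes H^*(\fz)\cong H^*(\fg)$. So it induces an isomorphism of filtered rings
\begin{equation}\label{kunneth} H^*(P)\otimes H^*(Z)\cong H^*(G), \end{equation}
and $\gr H^*(G)\cong H^*(\fg)$. Applying $(-)^\natural$ and Lemmas~\ref{descent} and~\ref{ravenel filtration} gives the theorem up to jumps in the Ravenel filtration. This is already the statement proved in~\cite{salch}.

{\em Products.} The ring $H^*(Z)$ is graded-commutative, so it is exterior on lifts of the two generators of $\gr H^*(Z)$, and $\Gamma$ acts trivially on it. By~\eqref{kunneth}, it remains to split the filtration of $H^*(P)$ multiplicatively and $\Gamma$-equivariantly.

As $p$ does not divide $|\Gamma|$, we can choose an equivariant additive splitting $H^*(P)=\bigoplus_nM_n$, compatible with the cohomological degree, where $M_n$ lifts the weight $n$ part of $H^*(\fp)$. An element $\lambda\in k^\times$ with $\overline{\lambda}=-\lambda$ conjugates $S$ to $-S$, so it acts on $M_n$ by $(-1)^n$. Therefore a product in $M_m\cdot M_n$ differs from the corresponding product in $H^*(\fp)$ only by terms of weight at most $m+n-2$. For factors of positive degrees $s\leq s'$, table~\eqref{weights} gives
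\[
\begin{array}{l|ccccccccc}
s,s'&1,1&1,2&1,3&2,2&1,4&2,3&1,5&2,4&3,3\\ \hline
\mbox{largest }m+n-2&0&4&7&8&9&11&12&13&14\\
\mbox{least weight of }H^{s+s'}&4&6&9&9&13&13&14&14&14.
\end{array}
\]
So the splitting is multiplicative as soon as $M_8\cdot M_8=0$.

We can arrange this. We have $M_6\cdot M_6=0$, and the pairing $M_6\otimes M_8\to H^6(P)$ is perfect by Proposition~\ref{lie}. So there is a unique linear map $\phi\colon M_8\to M_6$ with $\phi(\xi)\xi'=\frac12\xi\xi'$ for all $\xi,\xi'\in M_8$, and by uniqueness it is equivariant. Classes of degree three anticommute, so also $\xi\phi(\xi')=\frac12\xi\xi'$. Hence
\[ (\xi-\phi(\xi))(\xi'-\phi(\xi'))=0. \]
Replacing $M_8$ by $(1-\phi)M_8$ gives the required splitting. Thus $H^*(G)\cong H^*(\fg)$ as filtered rings with $\Gamma$-action, and applying $(-)^\natural$ finishes the proof.
\end{proof}

\section{Topological consequences.}

The formal group underlying $\G$ is $p$-typical with $[p](X)=X^{p^4}$, so it is the height four Honda formal group. Let $E_4$ be its Morava $E$-theory over $\ell=\F_{p^4}$. The group $\cO^\times$ is the centralizer of $\pi$ in the Morava stabilizer group, so it is closed and Galois-stable. Thus $\widetilde{G}=\cO^\times\rtimes\Gal(\ell/\F_p)$ is a closed subgroup of the extended stabilizer group. For such a subgroup, Devinatz and Hopkins~\cite{dh04} construct a spectrum $E_4^{h\widetilde{G}}$ and, for each finite spectrum $Y$, a strongly convergent spectral sequence
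\[ E_2^{s,t}=H^s_c(\widetilde{G};(E_4)_tY)\Rightarrow\pi_{t-s}(E_4^{h\widetilde{G}}\wedge Y),\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}, \]
which is the $K(4)$-local $E_4$-Adams spectral sequence. We take $Y$ to be the Smith--Toda complex $V(3)$, which exists for $p>5$. (In~\cite{salch} the field $\ell$ is $\overline{\F}_p$. The calculation below is the same for either field.)

\begin{theorem}\label{topological}
Suppose $p>5$. There is an isomorphism of graded groups
\[ \pi_*(E_4^{h\widetilde{G}}\wedge V(3))\cong\cA_{2,4}\otimes\Lambda(\zeta_2,\zeta_4)\otimes\F_p[v^{\pm1}], \]
where $v^{p^2+1}=v_4$. An entry of degree $s$ in column $w$ of~\eqref{basis} has topological degree $2(p-1)w-s$ and Adams filtration $s$. The classes $\zeta_2,\zeta_4$ have degree $-1$ and filtration $1$, and $v$ has degree $2p^2-2$ and filtration $0$.
\end{theorem}
\begin{proof}
We have $(E_4)_*V(3)=\ell[u^{\pm1}]$, with $|u|=-2$ and $v_4=u^{1-p^4}$. An automorphism multiplies $u$ by its leading coefficient, and the Galois group acts on $\ell$ and fixes $u$; see~\cite{dh95}. So $G$ acts trivially. Since $\cO^\times=G\rtimes k^\times$ and $|k^\times|$ is prime to $p$,
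\[ H^s_c(\cO^\times;\ell u^{-m})=\left(H^s(G)^\natural\otimes\ell u^{-m}\right)^{k^\times}. \]
This is the part of $H^s(G)^\natural$ of internal degree $2m$, tensored with $\ell u^{-m}$. The Galois group acts only on $\ell$, whose cohomology is $\F_p$ in degree zero. By Theorem~\ref{main}, the $E_2$-term is therefore as stated, with $v=u^{1-p^2}$.

In particular, $E_2^{s,t}=0$ unless $0\leq s\leq8$ and $2p-2$ divides $t$. Since $2p-2>8$, all differentials vanish, and each topological degree meets at most one filtration. So there are no additive extensions either.
\end{proof}

Multiplying the entries with $w<0$ by $v^{-w}$ gives the generators, in the degrees, listed in~\cite[section~5]{salch}.

\begin{thebibliography}{99}
\bibitem{ce} H.~Cartan and S.~Eilenberg, {\em Homological algebra}, Princeton University Press, 1956.
\bibitem{dh95} E.~S. Devinatz and M.~J. Hopkins, The action of the Morava stabilizer group on the Lubin--Tate moduli space of lifts, {\em Amer. J. Math.} 117 (1995), 669--710.
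\bibitem{dh04} E.~S. Devinatz and M.~J. Hopkins, Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups, {\em Topology} 43 (2004), 1--47.
\bibitem{dlh} A.~Dotto and B.~V. Le~Hung, Cohomology of $p$-adic Chevalley groups, arXiv:2507.13500.
\bibitem{gh} B.~H. Gross and M.~J. Hopkins, Equivariant vector bundles on the Lubin--Tate moduli space, {\em Contemp. Math.} 158 (1994), 23--88.
\bibitem{jennings} S.~A. Jennings, The structure of the group ring of a $p$-group over a modular field, {\em Trans. Amer. Math. Soc.} 50 (1941), 175--185.
\bibitem{kongsgaard} D.~Kongsgaard, On the mod $p$ cohomology of pro-$p$ Iwahori subgroups of $SL_n(\Q_p)$, arXiv:2211.06819.
\bibitem{lazard} M.~Lazard, Groupes analytiques $p$-adiques, {\em Publ. Math. IH\'ES} 26 (1965).
\bibitem{may} J.~P. May, The cohomology of restricted Lie algebras and of Hopf algebras, {\em J. Algebra} 3 (1966), 123--146.
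\bibitem{quillen} D.~Quillen, On the associated graded ring of a group ring, {\em J. Algebra} 10 (1968), 411--418.
\bibitem{ravenel} D.~C. Ravenel, {\em Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.
\bibitem{salch} A.~Salch, Height four formal groups with quadratic complex multiplication, {\em Algebr. Geom. Topol.} 21 (2021), 2141--2173; arXiv:1607.04113.
\bibitem{collapse} A.~Salch, Ravenel's May spectral sequence collapses immediately at large primes, arXiv:2312.17185.
\bibitem{sorensen} C.~Sorensen, Hochschild cohomology and $p$-adic Lie groups, {\em M\"unster J. Math.} 14 (2021), 101--122.
\end{thebibliography}
\end{document}
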